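\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Cone and contraction theorem]
{A short proof of the cone and contraction theorem for normal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Nlc}{\operatorname{Nlc}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the cone and contraction theorem, with the
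bound on lengths of extremal rays, for normal pairs $(X,B)$ with
arbitrary singularities. Besides resolution of singularities and
textbook material, it uses only Deligne's $E_1$-degeneration and the
bend and break theorem of Miyaoka and Mori.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Our aim is a short and complete proof of the following theorem of Ambro
and Fujino, in the form given in \cite[Theorem 1.1]{fund}.

\begin{thm}[{cf.~Theorems \ref{thm-cone}, \ref{thm-cont}, and
\ref{thm-scale}}]\label{thm-main}
Let $\pi:X\to S$ be a projective morphism from a normal complex variety
onto a variety. Let $B\geq 0$ be an $\R$-divisor on $X$ with $K_X+B$
$\R$-Cartier. Then
$$
\NE(X/S)=\NE(X/S)_{K_X+B\geq 0}+\NE(X/S)_{\Nlc(X,B)}+\sum R_j,
$$
and the following statements hold.
\begin{itemize}
\item[(1)] The second summand is the image of $\NE(\Nlc(X,B)/S)$, where
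$\Nlc(X,B)$ denotes the non-lc locus.
\item[(2)] The $R_j$ are the $(K_X+B)$-negative extremal rays which meet
the second summand only in $0$.
\item[(3)] For every $\pi$-ample $\R$-divisor $G$, only finitely many
$R_j$ are $(K_X+B+G)$-negative. Thus the $R_j$ are discrete in the
half-space $(K_X+B)_{<0}$.
\item[(4)] If a face $F$ of $\NE(X/S)$ meets the sum of the first two
summands only in $0$, then there is a projective morphism
$\varphi_F:X\to Y$ over $S$ such that
\begin{itemize}
\item[(i)] an integral curve $C$ in a fiber of $\pi$ is contracted by
$\varphi_F$ exactly when $[C]\in F$,
\item[(ii)] $(\varphi_F)_*\cO_X\simeq\cO_Y$, and
\item[(iii)] every line bundle on $X$ of degree zero on all curves $C$
with $[C]\in F$ is the pull-back of a line bundle on $Y$.
\end{itemize}
\item[(5)] Each $R_j$ contains the class of a rational curve $C$ with
$$0<-(K_X+B)\cdot C\leq 2\dim X.$$
\item[(6)] Suppose that $H\geq 0$ is $\R$-Cartier, that $(X,B)$ and
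$(X,B+H)$ are log canonical, and that $K_X+B+H$ is $\pi$-nef. Put
$$\lambda=\inf\{t\geq 0\mid K_X+B+tH\text{ is $\pi$-nef}\}.$$
Then $K_X+B+\lambda H$ is $\pi$-nef, and it vanishes on some $R_j$
unless $K_X+B$ is $\pi$-nef.
\end{itemize}
\end{thm}

We begin by comparing our proof with the earlier ones. Ambro
\cite{ambro} proved (1)--(4) by induction in the category of quasi-log
varieties, which calls for vanishing theorems on reducible varieties
(see \cite{found}). The most direct proof known to us is Fujino's
\cite{nonva,fund}. It passes through torsion-freeness and vanishing for
all higher direct images, the normality of minimal lc centers, and dlt
blow-ups. The last of these rest on \cite{bchm}, and they are used both
for non-vanishing and for (5). Fujino and Gongyo \cite[Section 6]{fg}
shortened the non-vanishing step by quoting subadjunction and the base
point free theorem for klt pairs. The later treatments of (5) in
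\cite{hyper,analytic} use quasi-log schemes.

The proof below uses none of these results. We quote no theorem of the
minimal model program, not even for klt pairs, and we prove every
vanishing theorem that we need except Serre's. The saving comes from
three changes.

First, the vanishing on a minimal lc center $W$ becomes a case of the
vanishing on the ambient variety. We extend a projective embedding of
$W$ to a rational map on $X$, and push forward by this map
(Theorem \ref{thm-min}). No adjunction to $W$ takes place, and we do not
need to know that $W$ is normal.

Second, one statement about a sequence of divisors
(Theorem \ref{thm-free}) gives the base point free theorem, the
rationality theorem, and (4)(iii). It allows real coefficients from the
start. Its proof considers an lc center of least dimension inside the
base locus, and needs neither differents nor a study of the zeros of
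Hilbert polynomials.

Third, we run Kawamata's argument \cite{kawamata} for (5) in an \'etale
neighborhood of a fiber instead of an analytic one, so that algebraic
vanishing suffices. Since the bound on lengths then comes before the
cone theorem, no bound on denominators is needed.

The remaining ideas have a long history. The cone theorem, and its
deduction from a bound on lengths, go back to Mori \cite{mori}. The
cohomological method is the work of Benveniste, Kawamata, Koll\'ar,
Reid, and Shokurov (see \cite[Chapter 3]{km}). The results of Sections
\ref{sec-inj} and \ref{sec-van} are special cases of theorems of
Koll\'ar, Esnault--Viehweg, Ambro, and Fujino
\cite{kollar,ev,ambro,ambro-inj,fund,fuji-inj}. The proofs are short
because we need injectivity only for $H^1$ and vanishing only for $f_*$.
The use of Shokurov's concentration method \cite{shokurov} to cut down
lc centers is taken from Fujino \cite{nonva}. The proof of (6) follows
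Shokurov and Birkar \cite{sho7,birkar}. We have not found the first
change, or the formulation of the second, in the literature. The third
is a small modification of Kawamata's proof.

The paper is arranged as follows. Section \ref{sec-warm} isolates the
main difficulty, and Section \ref{sec-pre} lists what we quote. Sections
\ref{sec-inj}--\ref{sec-min} contain the cohomological results. Sections
\ref{sec-nonva}--\ref{sec-rat} treat non-vanishing, freeness, and
rationality. Section \ref{sec-len} produces rational curves, and Section
\ref{sec-cone} completes the proof of Theorem \ref{thm-main}. Section
\ref{sec-rel} consists of two comments.

The ground field is $\mathbb C$.

\section{Warm-up}\label{sec-warm}

This section is only motivation and is not used later.

Let $W$ be a minimal lc center of a projective lc pair $(X,\Delta)$. Let
$M$ be a Cartier divisor such that $M-(K_X+\Delta)$ is ample and
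$M|_W\equiv 0$. The base point free theorem comes down to finding a
section of $M$ which is not zero on $W$. Vanishing on $X$ reduces this
to $\chi(W,\cO_W)\neq 0$. If $X$ is a smooth surface and $\Delta=W$ is a
smooth curve, adjunction gives $\deg K_W<0$, and we are done. In
general, adjunction to $W$ is a deep matter.

One would rather apply the vanishing theorem to the divisor $0$. The
obstacle is that $-(K_X+\Delta)$ is ample on $W$ but need not be ample
on $X$. However, the relevant sheaf on $W$ is the direct image of a line
bundle on a divisor $T$ in a resolution $Y$. We may change the boundary
of $Y$ away from $T$, and we may replace $Y\to X$ by any morphism with
the same restriction to $T$. Section \ref{sec-min} uses this freedom to
gain the missing ampleness.

\section{Preliminaries}\label{sec-pre}

Here we fix notation and state the results that are quoted without
proof. We use Hironaka's theorems freely, including equivariant
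resolution and resolution which leaves the simple normal crossing locus
unchanged (see \cite{kollar-res,szabo}).

\begin{say}[Divisors]
An $\R$-divisor $\Gamma$ is \emph{snc} if its support has simple normal
crossings. It is a \emph{boundary} if its coefficients lie in $[0,1]$.
We write $\{\Gamma\}=\Gamma-\lfloor\Gamma\rfloor$, we write
$\Gamma^{=1}$ for the sum of the components with coefficient one, and we
put
$$A(\Gamma)=\Gamma^{=1}-\lfloor\Gamma\rfloor.$$
We abbreviate $H^p(Y,\cO_Y(N))$ to $H^p(Y,N)$.

A variety is \emph{projective over an affine base} if it has a
projective morphism to an affine variety. On such a variety, ampleness
and global generation agree with their relative versions, and Serre
vanishing holds. When we take general members of $|M|$, we take them in
a finite-dimensional subsystem with the same base ideal.
\end{say}

\begin{say}[Pairs]\label{say-pair}
A \emph{pair} $(X,\Delta)$ is a normal variety with an effective
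$\R$-divisor such that $K_X+\Delta$ is $\R$-Cartier. It is a
\emph{$\Q$-pair} if $K_X+\Delta$ is a $\Q$-Cartier $\Q$-divisor. A
\emph{log resolution} is a projective birational morphism $f:Y\to X$
with $Y$ smooth such that
$$K_Y+\Gamma=f^*(K_X+\Delta)$$
with $\Gamma$ snc. It \emph{resolves} non-zero ideals $\mathfrak a_i$ if
$\mathfrak a_i\cO_Y=\cO_Y(-F_i)$ and the union of the supports of
$\Gamma$ and the $F_i$ is snc.

The \emph{log discrepancy} $a_\Delta(E)$ of a prime divisor $E\subset Y$
is one minus its coefficient in $\Gamma$. The closed set
$\Nlc(X,\Delta)$ is the image of the components of $\Gamma$ with
coefficient $>1$. An \emph{lc center} is the center on $X$ of a divisor
of log discrepancy zero, provided that this center is not contained in
$\Nlc(X,\Delta)$. A \emph{stratum} is an lc center or $X$ itself.

On any one log resolution, the lc centers are those images $f(Z)$ which
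do not lie in $\Nlc(X,\Delta)$, where $Z$ runs over the irreducible
components of intersections of components of $\Gamma^{=1}$ (see
\cite[Section 2.3]{km}). If $f$ resolves the ideal $\mathcal I_W$ of an
lc center $W=f(Z)$, then some component of $\Gamma^{=1}$ has center $W$.
Indeed, $Z$ lies in a component of $f^{-1}(W)$, and by the snc condition
this is one of the components which cut out $Z$.
\end{say}

\begin{say}[Numerical facts]\label{say-num}
Let $\pi:X\to S$ be a projective morphism of schemes of finite type. We
use the following facts from \cite{kleiman}. The dual spaces $N^1(X/S)$
and $N_1(X/S)$ are finite-dimensional, and the integral classes form
lattices in them. A class is $\pi$-ample if and only if it is positive
on $\NE(X/S)\setminus\{0\}$. On a projective variety, twisting by a
numerically trivial line bundle does not change the Euler characteristic
of a coherent sheaf.

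In particular, $\NE(X/S)$ is the cone over a compact convex set. Hence
finite sums of closed subcones are closed, and $\NE(X/S)$ is the sum of
its extremal rays. A \emph{face} is a subcone $F$ such that
$z,z'\in\NE(X/S)$ and $z+z'\in F$ imply $z,z'\in F$. A face is the
intersection of $\NE(X/S)$ with its linear span, and it is the sum of
the extremal rays that it contains.
\end{say}

Our two main inputs are the following.

\begin{thm}[{Deligne \cite[(3.2.13)]{deligne}}]\label{thm-deligne}
For a reduced snc divisor $\Sigma$ on a smooth projective variety $V$,
the spectral sequence
$$
E_1^{pq}=H^q(V,\Omega_V^p(\log\Sigma))\Rightarrow
H^{p+q}(V\setminus\Sigma,\mathbb C)
$$
degenerates at $E_1$.
\end{thm}

\begin{thm}[{Miyaoka--Mori \cite[Theorem 5]{mm},
\cite[II.5.8]{kollar-rc}}]\label{thm-mm}
Let $V$ be a normal projective variety of dimension $d$, and let $G$ be
a nef $\R$-Cartier $\R$-divisor on $V$. Let $C$ be a smooth projective
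curve in the smooth locus of $V$ with $K_V\cdot C<0$. Then $V$ contains
a rational curve $C'$ with
$$G\cdot C'\leq 2d\,\frac{G\cdot C}{-K_V\cdot C}.$$
\end{thm}

Real coefficients are handled by a standard approximation.

\begin{lem}\label{lem-approx}
Fix a log resolution of a pair $(X,\Delta)$. Then $\Delta$ is a convex
combination of divisors $\Delta_i$, arbitrarily close to $\Delta$, such
that each $(X,\Delta_i)$ is a $\Q$-pair with the same log resolution,
the same $A(\Gamma)$, the same non-lc locus, and the same lc centers.
\end{lem}

\begin{proof}
Consider the $\R$-divisors $\Delta'$ supported on $\Supp\Delta$ such
that $K_X+\Delta'$ is $\R$-Cartier and the corresponding $\Gamma'$
agrees with $\Gamma$ along every prime divisor where $\Gamma$ has a
rational coefficient, zero included. They form an affine space defined
over $\Q$ which contains $\Delta$. Take the vertices of a small rational
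simplex around $\Delta$ in this space.
\end{proof}

\section{Hodge theoretic injectivity theorem}\label{sec-inj}

Hodge theory enters only in this section. The next result is a case of
the injectivity theorem of Esnault--Viehweg and Ambro (cf.\
\cite[5.1]{ev}, \cite[Theorem 2.3]{ambro-inj}, and \cite{fuji-inj}). The
idea of restricting to the complement of the boundary is Ambro's.

\begin{prop}[Injectivity]\label{prop-inj}
Let $Y$ be smooth and projective over an affine base. Let $\Theta$ be an
snc boundary $\Q$-divisor and $N$ a Cartier divisor with
$N\sim_\Q K_Y+\Theta$. If $D$ is an effective divisor supported on
$\Supp\Theta$, then
$$H^1(Y,N)\to H^1(Y,N+D)$$
is injective.
\end{prop}

\begin{proof}
Put $n=\dim Y$, and write $m(N-K_Y-\Theta)=\ddiv u$ with $m>0$ minimal.

\setcounter{step}{0}
\begin{step}
Suppose that $Y$ is projective. The normalization of $Y$ in the cyclic
extension $\mathbb C(Y)(t)$, $t^m=u$, is \'etale over
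$U=Y\setminus\Supp\Theta$. Take an equivariant resolution $V$ of it,
with induced morphism $g:V\to Y$, such that $g$ is finite \'etale over
$U$ and $\Sigma=V\setminus g^{-1}(U)$ is an snc divisor. By the
logarithmic ramification formula,
$$K_V+\Sigma=g^*(K_Y+\lceil\Theta\rceil)+R$$
with $R$ effective and $g$-exceptional. For a rational $n$-form
$\alpha\neq0$ on $Y$, we get
$$
\ddiv(t\,g^*\alpha)+\Sigma
=g^*\bigl(\ddiv\alpha+N-K_Y+\lceil\Theta\rceil-\Theta\bigr)+R.
$$
The coefficients of $\lceil\Theta\rceil-\Theta$ lie in $[0,1)$. So, over
any open subset of $Y$, this divisor is effective if and only if
$\ddiv\alpha+N-K_Y$ is. Thus $\cO_Y(N)$ is an eigensheaf, and hence a
direct summand, of $g_*\Omega^n_V(\log\Sigma)$.

The maps
\begin{align*}
H^1(Y,N)&\to H^1(Y,g_*\Omega^n_V(\log\Sigma))\\
&\to H^1(V,\Omega^n_V(\log\Sigma))
\to H^{n+1}(V\setminus\Sigma,\mathbb C)
\end{align*}
are therefore injective, the second by the Leray spectral sequence and
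the third by Theorem \ref{thm-deligne}. The third factors through
$H^1(V\setminus\Sigma,\Omega^n_V)$, so the composite factors through
$H^1(U,N)$. Hence $H^1(Y,N)\to H^1(U,N)$ is injective. This map in turn
factors through $H^1(Y,N+D)$.
\end{step}

\begin{step}
In general, extend a projective morphism $Y\to\mathbb A^s$ to
$\overline Y\to\mathbb P^s$ with $\overline Y$ smooth and projective.
The pull-back $P$ of the hyperplane at infinity has support
$\overline Y\setminus Y$. We may assume that $P+\overline\Theta$ is snc,
where bars on divisors denote closures. The $\Q$-divisor
$$G=K_{\overline Y}+\overline\Theta+\tfrac1m\ddiv u$$
restricts to $N$ on $Y$. For $k\geq1$ and a general $P_k\in|2kP|$, we
have
$$
\lceil G\rceil+kP\sim_\Q K_{\overline Y}
+\bigl(\overline\Theta+\lceil G\rceil-G+\tfrac12P_k\bigr),
$$
and the divisor in parentheses is an snc boundary. By Step 1,
$$
H^1(\overline Y,\lceil G\rceil+kP)\to
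H^1(\overline Y,\lceil G\rceil+kP+\overline D)
$$
is injective. Since the inclusion $Y\to\overline Y$ is affine, the
direct limit over $k$ is the map in the statement.\qedhere
\end{step}
\end{proof}

\section{Vanishing theorem}\label{sec-van}

We deduce vanishing from injectivity as in \cite{kollar} and \cite{ev}
(cf.\ \cite[Theorems 6.3 and 8.1]{fund}). In the first two statements,
$X$ is a variety projective over an affine base, $Y$ is a smooth
variety, and $f:Y\to X$ is any projective morphism.

\begin{lem}\label{lem-van}
Let $N$ be a Cartier divisor with $N\sim_\Q K_Y+\Theta+f^*H$, where
$\Theta$ is an snc boundary $\Q$-divisor and $H$ is an ample
$\Q$-divisor. Then $H^p(X,f_*\cO_Y(N))=0$ for $p>0$.
\end{lem}

\begin{proof}
Take $m$ large and divisible, take $G\in|mH|$ general, and put $D=f^*G$.
Then $D$ is smooth, $\Theta+\frac1mD$ is an snc boundary, and
$f_*\cO_Y(N+D)$ has no higher cohomology by Serre vanishing. The
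composite
$$H^1(X,f_*\cO_Y(N))\to H^1(Y,N)\to H^1(Y,N+D)$$
is injective by Proposition \ref{prop-inj}, and it factors through
$H^1(X,f_*\cO_Y(N+D))=0$. This settles the case $p=1$.

Since $G$ contains no associated point of $R^1f_*\cO_Y(N)$, the sequence
$$0\to f_*\cO_Y(N)\to f_*\cO_Y(N+D)\to f_*\cO_D(N+D)\to0$$
is exact. Moreover, $(N+D)|_D\sim_\Q K_D+\Theta|_D+f^*H|_D$. So the case
$p\geq2$ follows from the case $p-1$ for the components of $D$.
\end{proof}

\begin{thm}[Vanishing and extension]\label{thm-van}
Let $\Gamma$ be an snc $\Q$-divisor with $K_Y+\Gamma\sim_\Q f^*\omega$,
where $\omega$ is $\Q$-Cartier, and put $A=A(\Gamma)$. Let $M$ be a
Cartier divisor on $X$ such that $M-\omega$ is ample.
\begin{itemize}
\item[(i)] The sheaf $f_*\cO_Y(A)\otimes\cO_X(M)$ has no higher
cohomology.
\item[(ii)] Let $W\subset X$ be a closed set with
$\mathcal I_W\cO_Y=\cO_Y(-F)$, where $\Supp F\cup\Supp\Gamma$ is an snc
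divisor. Let $T$ be the sum of the common components of $F$ and
$\Gamma^{=1}$. Then
$$H^0(Y,A+f^*M)\to H^0(T,A+f^*M)$$
is surjective, and $f_*\cO_T(A)\otimes\cO_X(M)$ has no higher
cohomology.
\end{itemize}
\end{thm}

\begin{proof}
Put $H=M-\omega$, $N=A+f^*M$, and $\Theta=\Gamma^{=1}+\{\Gamma\}$. Then
$N\sim_\Q K_Y+\Theta+f^*H$, so (i) is a case of Lemma \ref{lem-van}.

For $k$ large and divisible, $\mathcal I_W\otimes\cO_X(kH)$ is globally
generated. Hence $|kf^*H-F|$ is free. For a general member $D$, we have
$$N-T\sim_\Q K_Y+\bigl(\Theta-T+\tfrac1k(F+D)\bigr).$$
The components of $F$ have coefficient $<1$ in $\Theta-T$. So, for $k$
large, the divisor in parentheses is an snc boundary whose support
contains $T$. By Proposition \ref{prop-inj}, $H^1(Y,N-T)\to H^1(Y,N)$ is
injective. This gives the surjectivity in (ii).

The surjectivity remains true when we add an arbitrarily ample divisor
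to $M$. Therefore
$$0\to f_*\cO_Y(N-T)\to f_*\cO_Y(N)\to f_*\cO_T(N)\to0$$
is exact. The first two terms have no higher cohomology by Lemma
\ref{lem-van}, so neither has the third.
\end{proof}

For a pair $(X,\Delta)$, fix a log resolution $f$ and put
$\mathcal J=f_*\cO_Y(A(\Gamma))$. The positive part of $A(\Gamma)$ is
exceptional, and its negative part has image $\Nlc(X,\Delta)$. So
$\mathcal J$ is an ideal sheaf with zero set $\Nlc(X,\Delta)$, and we
give that set the scheme structure defined by $\mathcal J$. This is
Fujino's non-lc ideal sheaf \cite[Section 7]{fund}. We do not need its
independence of $f$. Lemma \ref{lem-approx} and Theorem
\ref{thm-van}\,(i) give the following.

\begin{cor}\label{cor-van}
Let $(X,\Delta)$ be a pair which is projective over an affine base. If
$M$ is Cartier and $M-(K_X+\Delta)$ is ample, then
$H^p(X,\mathcal J\otimes\cO_X(M))=0$ for $p>0$.
\end{cor}

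\section{Vanishing theorem for minimal lc centers}\label{sec-min}

The next theorem takes the place of \cite[Theorem 11.1]{fund}. Its point
is that ampleness is assumed only on $W$.

\begin{thm}\label{thm-min}
Let $(X,\Delta)$ be a quasi-projective $\Q$-pair. Let $W$ be a
projective lc center which is disjoint from $\Nlc(X,\Delta)$ and
contains no other lc center. Assume that $-(K_X+\Delta)|_W$ is ample.
Then there is a log resolution $f:Y\to X$ resolving $\mathcal I_W$ such
that
$$H^p(W,f_*\cO_T(A))=0\quad\text{for }p>0,$$
where $A=A(\Gamma)$ and $T$ is the sum of the components of
$\Gamma^{=1}$ which $f$ maps into $W$.
\end{thm}

\begin{proof}
Put $\omega=K_X+\Delta$, and let $\eta$ be the generic point of $W$.

\setcounter{step}{0}
\begin{step}
We construct a second morphism and a second boundary.

Choose $m>0$ such that $m\omega$ is Cartier and $-m\omega|_W$ is very
ample. Lift a non-zero section of $-m\omega|_W$ to the stalk of
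$\cO_X(-m\omega)$ at $\eta$. The divisor $D$ of this rational section
does not contain $W$, and $D|_W$ is effective. Write
$m\omega+D=\ddiv\phi$.

Choose $u_1,\dots,u_r\in\cO_{X,\eta}$ such that $1,u_1,\dots,u_r$
restrict to a basis of $H^0(W,D|_W)$. Choose generators $v_1,\dots,v_s$
of the maximal ideal of $\cO_{X,\eta}$. Consider
$$
h_0=(1:u_1:\dots:u_r:v_1:\dots:v_s):X\dashrightarrow\mathbb P^{r+s}.
$$
Its restriction to $W$ extends to a closed embedding $\iota$ with
$\iota^*H=D|_W$, where $H$ is the hyperplane on which the first
coordinate vanishes. The last $s$ coordinates vanish on $\iota(W)$. So
there is an open set $U\ni\eta$ on which $h_0$ is regular and
\begin{equation}\label{eq-U}
U\cap h_0^{-1}(\iota(W))=U\cap W.
\end{equation}

Resolve a projective compactification of $X$ and the map $h_0$. We get a
smooth projective variety $Y'$, a morphism $h:Y'\to\mathbb P^{r+s}$, and
an open set $Y\subset Y'$ with a projective birational morphism
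$f:Y\to X$. Define $\Gamma$ on $Y$ and $\Gamma'$ on $Y'$ by
$$
K_Y+\Gamma=f^*\omega,\qquad m(K_{Y'}+\Gamma')+h^*H=\ddiv\phi.
$$
On $Y$ we then have
\begin{equation}\label{eq-diff}
m(\Gamma'-\Gamma)=f^*D-h^*H.
\end{equation}
After further blow-ups, we may assume that
$\mathcal I_W\cO_Y=\cO_Y(-F)$, that
$\mathcal I_{\iota(W)}\cO_{Y'}=\cO_{Y'}(-F')$, and that one snc divisor
on $Y'$ contains the supports of $\Gamma$, $\Gamma'$, $F$, and $F'$. Let
$T'$ be the sum of the common components of $F'$ and $(\Gamma')^{=1}$.
Note that $T$ is projective, hence closed in $Y'$.
\end{step}

\begin{step}
We claim that $\Gamma'=\Gamma$ near $T$, and that $T$ is open and closed
in $T'$.

The image under $f$ of a component of $T$ is an lc center inside $W$, so
it is $W$. The same holds for every component of the intersection of a
component of $T$ with another component of $\Gamma^{=1}$. In particular,
$h|_T=\iota\circ f|_T$. Hence the divisor \eqref{eq-diff} contains no
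component of $T$ and restricts to zero on each of them. By the snc
condition, no cancellation can occur in this restriction. So the support
of \eqref{eq-diff} is disjoint from $T$. Thus $\Gamma'=\Gamma$ near $T$,
and $T\leq T'$.

Let $E$ be a component of $T'$ which meets $T$. Then $E\cap Y$ is a
component of $\Gamma^{=1}$. As we saw, $E\cap T$ maps onto $W$. So
$E\cap f^{-1}(U)$ is a dense open subset of $E$. Since
$h(E)\subset\iota(W)$, \eqref{eq-U} shows that $f$ maps this subset into
$W$. Therefore $E\leq T$, which proves the claim.
\end{step}

\begin{step}
We have $K_{Y'}+\Gamma'\sim_\Q h^*(-\frac1mH)$. So Theorem
\ref{thm-van}\,(ii) applies to $h$, $\Gamma'$, and $\iota(W)$ with
$M=0$. It shows that $h_*\cO_{T'}(A(\Gamma'))$ has no higher cohomology.
By Step 2, $\iota_*f_*\cO_T(A)$ is a direct summand of this
sheaf.\qedhere
\end{step}
\end{proof}

\section{Non-vanishing theorem}\label{sec-nonva}

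We need non-vanishing only in the numerically trivial case.

\begin{thm}[Non-vanishing theorem]\label{thm-nonva}
Let $(X,\Delta)$ be a pair which is projective over an affine base. Let
$W$ be a projective stratum which is disjoint from $\Nlc(X,\Delta)$ and
contains no other stratum. Let $M$ be a Cartier divisor such that
$M-(K_X+\Delta)$ is ample and $M|_W\equiv0$. Then $W\not\subset\Bs|M|$.
\end{thm}

\begin{proof}
By Lemma \ref{lem-approx}, we may assume that $(X,\Delta)$ is a
$\Q$-pair. Note that $-(K_X+\Delta)|_W$ is ample. If $W=X$, then
$\mathcal J=\cO_X$, and Corollary \ref{cor-van} for $M$ and for $0$
gives
$$h^0(X,M)=\chi(X,M)=\chi(X,\cO_X)=1.$$

If $W\neq X$, take $f$, $A$, and $T$ from Theorem \ref{thm-min}. Put
$\mathcal F=f_*\cO_T(A)$, a coherent sheaf on $W$. Theorem
\ref{thm-van}\,(ii), \ref{say-num}, and Theorem \ref{thm-min} give
$$
h^0(T,A+f^*M)=\chi(W,\mathcal F\otimes\cO_W(M))
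=\chi(W,\mathcal F)=h^0(T,A).
$$
We have $T\neq0$ by \ref{say-pair}. The divisor $A$ contains no
component of $T$, and it is effective near $T$ because $W$ misses
$\Nlc(X,\Delta)$. Hence $h^0(T,A)>0$. By Theorem \ref{thm-van}\,(ii),
some element of
$$H^0(Y,A+f^*M)\subset H^0(X,M)$$
is non-zero on a component of $T$. As $A$ has coefficient zero along
that component, this section of $M$ does not vanish identically on $W$.
\end{proof}

\section{Base point free theorem}\label{sec-free}

We state the base point free theorem for a sequence of divisors which
approaches a real ray. In this form it also contains the rationality
theorem.

\begin{thm}\label{thm-free}
Let $(X,B)$ be a pair and $\pi:X\to S$ a projective morphism to an
affine variety. Let $L\in N^1(X/S)$ be a nef class such that
$tL-(K_X+B)$ is ample for $t\gg0$. Let $M_1,M_2,\dots$ be Cartier
divisors such that
\begin{itemize}
\item[(a)] $M_i-t_iL\to0$ in $N^1(X/S)$ for some real numbers
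$t_i\to\infty$,
\item[(b)] $\Bs|M_{i+1}|\subset\Bs|M_i|$ as sets for all $i$, and
\item[(c)] $\cO_{\Nlc(X,B)}(M_i)$ is globally generated for $i\gg0$.
\end{itemize}
Then $\cO_X(M_i)$ is globally generated for $i\gg0$.
\end{thm}

The proof uses the usual construction of an lc center inside a base
locus. Allowing $c=0$ spares us a division into cases.

\begin{lem}\label{lem-center}
Let $(X,\Delta)$ be a pair and $P$ a Cartier divisor. Let
$\Lambda\subset|P|$ be a non-empty linear system with base ideal
$\mathfrak b$. Assume that $\Bs\Lambda$ is non-empty and disjoint from
$\Nlc(X,\Delta)$. Then there are $c\geq0$ and an effective
$D\sim_\R cP$ such that
\begin{itemize}
\item[(i)] $\Nlc(X,\Delta+D)=\Nlc(X,\Delta)$ as sets,
\item[(ii)] $\Bs\Lambda$ contains an lc center of $(X,\Delta+D)$, and
\item[(iii)] $c\ord_E\mathfrak b\leq a_\Delta(E)$ for every prime
divisor $E$ over $X$ with center in $\Bs\Lambda$.
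\end{itemize}
\end{lem}

\begin{proof}
Take a log resolution $f$ which resolves $\mathfrak b$, say
$\mathfrak b\cO_Y=\cO_Y(-\sum b_jF_j)$ with $b_j>0$. Put
$c=\min_ja_\Delta(F_j)/b_j\geq0$. Take an integer $k>c$ and general
$D_1,\dots,D_k\in\Lambda$, and put $D=\frac ck\sum D_i$. Then
$\Gamma+f^*D$ is snc. The $F_j$ have coefficient $\leq1$ in it, with
equality for some $j$. The moving parts of the $f^*D_i$ have coefficient
$c/k<1$, and all other coefficients are those of $\Gamma$. This proves
(i) and (ii). By (i), $a_\Delta(E)\geq\ord_ED\geq c\ord_E\mathfrak b$
for $E$ as in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-free}]
Call a pair $(X,\Delta)$ \emph{admissible} if
$\Nlc(X,\Delta)=\Nlc(X,B)$ as sets and $t_0L-(K_X+\Delta)$ is ample for
some $t_0$. In that case
$$
M_i-(K_X+\Delta)=\bigl(t_0L-(K_X+\Delta)\bigr)+(M_i-t_iL)+(t_i-t_0)L
$$
is ample for $i\gg0$.

By (b), $\Bs|M_i|$ is a fixed closed set $Z$ for $i\gg0$. By (c) and
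Corollary \ref{cor-van}, $Z$ is disjoint from $\Nlc(X,B)$. Suppose that
$Z\neq\emptyset$.

\setcounter{step}{0}
\begin{step}
Some admissible pair has a stratum inside $Z$.

If $Z=X$, take $(X,B)$. Otherwise fix a prime divisor $E$ over $X$ with
center in $Z$, and fix $t_0$ with $t_0L-(K_X+B)$ ample. For $i\gg0$,
Lemma \ref{lem-center} applied to $(X,B)$ and $|M_i|$ gives
$D_i\sim_\R c_iM_i$ with $0\leq c_i\leq a_B(E)$. The class
$$
(t_0+c_it_i)L-(K_X+B+D_i)=t_0L-(K_X+B)-c_i(M_i-t_iL)
$$
is ample for $i\gg0$ by (a). Then $(X,B+D_i)$ is admissible and has an
lc center in $Z$.
\end{step}

Among all admissible pairs and their strata inside $Z$, choose
$(X,\Delta)$ and $W$ with $d=\dim W$ least.

\begin{step}
The stratum $W$ lies in a fiber of $\pi$, and $L|_W\equiv0$.

Suppose not. Then $d>0$. Fix a closed point $x\in W$, and put
$\mathfrak a_\ell=\mathcal I_W+\mathfrak m_x^\ell$. We first find an
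integer $q>0$ and, for every $\ell\geq1$, a prime divisor $E_\ell$ over
$X$ with center $x$ such that
\begin{equation}\label{eq-val}
a_\Delta(E_\ell)\leq q,\qquad\ord_{E_\ell}\mathfrak a_\ell\geq\ell.
\end{equation}
If $W=X$, one fixed divisor with center $x$ serves for all $\ell$. If
$W\neq X$, take a log resolution which resolves $\mathcal I_W$ and
$\mathfrak m_x$. It carries a prime divisor $E$ with center $W$ and
$a_\Delta(E)=0$, and $E$ meets a prime divisor $E'$ with center $x$.
Blow up a component of $E\cap E'$ to get $E_1$. Blow up the intersection
of $E_\ell$ with the strict transform of $E$ to get $E_{\ell+1}$. Then
$a_\Delta(E_\ell)=a_\Delta(E')$ and $\ord_{E_\ell}\mathcal I_W\geq\ell$,
which gives \eqref{eq-val}.

Fix $t_0$ and an ample $\Q$-divisor $H$ such that
$t_0L-(K_X+\Delta)-2H$ is ample. We next find $t\geq0$ and an ample
$\Q$-divisor $P$ with two properties: $tL+2H-P$ is ample, and, for $k$
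large and divisible, $kP|_W$ has a non-zero section $\sigma$ whose germ
lies in $\mathfrak m_{W,x}^{qk}$.

If $\pi(W)$ is not a point, take $t=0$ and $P=H$. Multiply any non-zero
section by the $qk$-th power of a function on $S$ which vanishes at
$\pi(x)$ but not on $\pi(W)$.

If $\pi(W)$ is a point, then $L$ is positive on some curve in $W$. That
curve is a component of a complete intersection of $d-1$ members of a
multiple of $H|_W$. Since $L$ is nef, we get $L\cdot H^{d-1}\cdot W>0$,
and so $(tL+H)^d\cdot W\to\infty$ as $t\to\infty$. For $t$ large and $P$
close to $tL+H$, we thus have $P^d\cdot W>q^d\mult_xW$. Comparing
leading terms in $k$, we see that $h^0(W,kP)$ exceeds the length of
$\cO_{W,x}/\mathfrak m_{W,x}^{qk}$. So $\sigma$ exists in this case too.

For $k$ large and divisible, $\sigma$ lifts to $X$ and
$\mathcal I_W\otimes\cO_X(kP)$ is globally generated. Hence the linear
system $\Lambda$ of sections of $\mathfrak a_{qk}\otimes\cO_X(kP)$
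satisfies
$$x\in\Bs\Lambda\subsetneq W.$$
Apply Lemma \ref{lem-center} to get $D\sim_\R ckP$. By (iii) of that
lemma and \eqref{eq-val}, we have $cqk\leq q$, that is, $ck\leq1$.
Therefore
\begin{multline*}
(t_0+t)L-(K_X+\Delta+D)\\
=\bigl(t_0L-(K_X+\Delta)-2H\bigr)+(tL+2H-P)+(1-ck)P
\end{multline*}
is ample. So $(X,\Delta+D)$ is admissible and has an lc center strictly
inside $W$. This contradicts the choice of $W$.
\end{step}

\begin{step}
By Step 2, $W$ is projective, and by (a) the integral classes $M_i|_W$
tend to $0$ in $N^1(W)$. Thus $M_i|_W\equiv0$ for $i\gg0$. By its
choice, $W$ contains no other stratum of $(X,\Delta)$. Theorem
\ref{thm-nonva} now gives $W\not\subset\Bs|M_i|=Z$ for $i\gg0$, a
contradiction.\qedhere
\end{step}
\end{proof}

We recover \cite[Theorem 13.1]{fund}.

\begin{cor}[Base point free theorem]\label{cor-free}
Let $(X,B)$ be a pair, $\pi:X\to S$ a projective morphism, and $L$ a
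$\pi$-nef Cartier divisor. Suppose that $aL-(K_X+B)$ is $\pi$-ample for
some $a>0$, and that $\cO_{\Nlc(X,B)}(mL)$ is $\pi$-generated for
$m\gg0$. Then $\cO_X(mL)$ is $\pi$-generated for all large $m$.
\end{cor}

\begin{proof}
We may assume that $S$ is affine. Apply Theorem \ref{thm-free} to the
sequences $2^iL$ and $3^iL$. For fixed $i$, every large integer is a
non-negative integral combination of $2^i$ and $3^i$.
\end{proof}

\section{Rationality theorem}\label{sec-rat}

The only ingredient besides Theorem \ref{thm-free} is the division with
remainder from the classical proof (cf.\ \cite[Claim 3.20]{km}).

\begin{thm}[Rationality theorem]\label{thm-rat}
Let $(X,B)$ be a pair and $\pi:X\to S$ a projective morphism. Let $H$
and $D$ be Cartier divisors with $H$ $\pi$-ample, and let $r>0$. Suppose
that $L=rH+D$ is $\pi$-nef but not $\pi$-ample, that $tL-(K_X+B)$ is
$\pi$-ample for $t\gg0$, and that $L|_{\Nlc(X,B)}$ is $\pi$-ample. Then
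$r\in\Q$.
\end{thm}

\begin{proof}
Suppose that $r$ is irrational. It is enough to find $r'<r$ such that
$r'H+D$ is $\pi$-nef, since $L$ is then $\pi$-ample. Taking a finite
affine cover, we may assume for this purpose that $S$ is affine.

Choose integers $p_i$ and $q_i\to\infty$ with $0<rq_i-p_i\to0$, and put
$M_i=p_iH+q_iD$. Then $M_i-q_iL\to0$. Fix any $P=pH+qD$ with integers
$p$ and $q>0$ such that $p/q<r$. With $k_i=\lfloor q_i/q\rfloor$, we
have
$$M_i-k_iP=(p_i-k_ip)H+(q_i-k_iq)D.$$
Here $0\leq q_i-k_iq<q$ and $p_i-k_ip\to\infty$. So $M_i-k_iP$ is
globally generated for $i\gg0$.

Taking $P=M_j$, we get $\Bs|M_i|\subset\Bs|M_j|$ for $i\gg j$. So a
subsequence satisfies (b) of Theorem \ref{thm-free}. Next take $p/q$
close to $r$, and multiply $p$ and $q$ by a large integer, so that
$\cO_{\Nlc(X,B)}(P)$ is globally generated. This gives (c). Therefore
some $M_i$ is globally generated, and we can take $r'=p_i/q_i$.
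\end{proof}

\section{Lengths of extremal rays}\label{sec-len}

The argument of this section is Kawamata's \cite{kawamata}, carried out
in the \'etale topology.

\begin{thm}\label{thm-len}
Let $(X,B)$ be a pair and $\pi:X\to S$ a projective morphism which is
not finite. Suppose that $-(K_X+B)$ is $\pi$-ample and that $\pi$ is
finite on $\Nlc(X,B)$. Then $\pi$ contracts a rational curve $C$ with
$$0<-(K_X+B)\cdot C\leq2\dim X.$$
\end{thm}

We first treat one-dimensional fibers. No ampleness is assumed here.

\begin{lem}\label{lem-genus}
Let $(X,B)$ be a pair and $\pi:X\to S$ a projective morphism. Let $s$ be
a closed point with $\dim\pi^{-1}(s)=1$, and let $C\subset\pi^{-1}(s)$
be an integral curve which is not contained in $\Nlc(X,B)$. If
$\nu:C^\nu\to C$ is the normalization, then
$$\deg K_{C^\nu}\leq(K_X+B)\cdot C.$$
\end{lem}

\begin{proof}
Let $C=C_1,C_2,\dots,C_k$ be the integral curves in the fiber. We are
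free to replace $S$ by an affine \'etale neighborhood of $s$, and $X$ by
the connected component of the base change which contains $C$.

Let $x\in C_j$ be a smooth point of the reduced fiber. Take a hyperplane
section $D\subset X$ through $x$ which is transversal to $C_j$ at $x$
and contains no $C_i$. Then $D$ is finite over a neighborhood of $s$. A
finite algebra over a henselian local ring is a product of local rings
\cite[I.4.2]{milne}. So, after an \'etale base change, $D$ has an open
and closed part $D_x$ which meets the fiber only in $x$. This $D_x$ is a
Cartier divisor on $X$, and it cuts out the reduced point $x$ on $C_j$.

Suppose that the inequality fails. Choose a canonical divisor of $C^\nu$
supported at such points $x$, and choose one such point on each other
$C_j$. An integral combination of the $D_x$ is then a Cartier divisor
$M$ with
$$
\nu^*M\sim K_{C^\nu},\qquad
\bigl(M-(K_X+B)\bigr)\cdot C_j>0\quad\text{for all }j.
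$$
The divisor $M-(K_X+B)$ is a positive combination of Cartier divisors
which are positive on all $C_j$, hence ample on the fiber. After
shrinking $S$, it is ample \cite[Theorem 1.2.17]{laza} and all fibers
have dimension at most one. Corollary \ref{cor-van} gives
$H^1(X,\mathcal J\otimes\cO_X(M))=0$.

On the other hand, $H^2$ vanishes for every coherent sheaf on $X$, and
the cokernel of
$$\mathcal J\otimes\cO_X(M)\to\nu_*\cO_{C^\nu}(K_{C^\nu})$$
has finite support. So this map is surjective on $H^1$. This is absurd,
since $H^1(C^\nu,K_{C^\nu})\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-len}]
Put $\omega=K_X+B$. Choose a closed point $s$ with
$d=\dim\pi^{-1}(s)>0$, and shrink $S$ to an affine neighborhood of $s$.
Let $\nu:V\to X$ be the normalization of a $d$-dimensional component of
the fiber. Let $X'$ be the intersection of $d-1$ general members of a
very ample system $|H|$, and put $B'=B|_{X'}$.

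By Bertini's theorem on $X$ and on a log resolution, $(X',B')$ is a pair
with $\Nlc(X',B')\subset\Nlc(X,B)$ and
$$K_{X'}+B'\sim_\R(\omega+(d-1)H)|_{X'}.$$
The fiber of $X'$ over $s$ has dimension one. Moreover,
$C_0=\nu^{-1}(X')$ is a smooth irreducible curve in the smooth locus of
$V$, and it is the normalization of $\nu(C_0)$. Adjunction and Lemma
\ref{lem-genus} give
$$
(K_V+(d-1)\nu^*H)\cdot C_0=\deg K_{C_0}
\leq\nu^*(\omega+(d-1)H)\cdot C_0.
$$
Hence $-K_V\cdot C_0\geq-\nu^*\omega\cdot C_0>0$. By Theorem
\ref{thm-mm}, there is a rational curve $C'\subset V$ with
$-\nu^*\omega\cdot C'\leq2d$. Take $C=\nu(C')$.
\end{proof}

\section{Cone theorem}\label{sec-cone}

What is left is mostly convex geometry. Let $\pi:X\to S$ and $B$ be as
in Theorem \ref{thm-main}. We put
$$
\omega=K_X+B,\qquad n=\dim X,\qquad\cN=\NE(X/S).
$$
Let $\cN_\infty$ be the image of $\NE(\Nlc(X,B)/S)$ in $\cN$. A
$\pi$-ample divisor is positive on every non-zero element of
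$\NE(\Nlc(X,B)/S)$. So no such element maps to $0$, and $\cN_\infty$ is
closed. Put $\cN_0=\cN_{\omega\geq0}+\cN_\infty$. Let
$\mathcal C\subset\cN$ be the set of classes of rational curves $C$ in
fibers of $\pi$ with $0<-\omega\cdot C\leq2n$.

\begin{lem}\label{lem-supp}
Let $L$ be a $\pi$-nef class which is positive on
$\cN_0\setminus\{0\}$.
\begin{itemize}
\item[(i)] $L|_{\Nlc(X,B)}$ is $\pi$-ample, and $tL-\omega$ is
$\pi$-ample for $t\gg0$.
\item[(ii)] If $L$ is Cartier, there is a projective morphism
$\varphi:X\to Y$ over $S$ with $\varphi_*\cO_X\simeq\cO_Y$ which
contracts exactly the $L$-trivial curves in fibers of $\pi$. The divisor
$-\omega$ is $\varphi$-ample, and $\varphi$ is finite on $\Nlc(X,B)$.
\item[(iii)] If $L$ is Cartier and not $\pi$-ample, it vanishes on an
element of $\mathcal C$.
\end{itemize}
\end{lem}

\begin{proof}
On a compact slice of $\cN$, the class $L$ has a positive lower bound
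where $\omega\geq0$, and it is non-negative where $\omega<0$. So
Kleiman's criterion gives (i). For (ii), some $mL$ is $\pi$-generated by
Corollary \ref{cor-free}. Let $\varphi$ be the Stein factorization of
the associated morphism. The last two assertions of (ii) follow from
(i). If $L$ is not $\pi$-ample, then $\varphi$ is not finite, and
Theorem \ref{thm-len} gives (iii).
\end{proof}

\begin{thm}[Cone theorem]\label{thm-cone}
Let $R_j$ run over the $\omega$-negative extremal rays of $\cN$ with
$R_j\cap\cN_\infty=\{0\}$. Then $\cN=\cN_0+\sum R_j$, and each $R_j$ is
spanned by an element of $\mathcal C$. For every $\pi$-ample
$\R$-divisor $G$, only finitely many $R_j$ are $(\omega+G)$-negative.
\end{thm}

\begin{proof}
The equality holds because $\cN$ is the sum of its extremal rays. Let
$\mathcal C_G$ be the set of $z\in\mathcal C$ with
$(\omega+G)\cdot z<0$. Its elements are lattice points of $\cN$ with
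$G\cdot z<2n$, so it is finite. Hence
$$
\cN'=\cN_{\omega+G\geq0}+\cN_\infty
+\sum_{z\in\mathcal C_G}\R_{\geq0}\,z
$$
is a closed subcone of $\cN$. It contains $\cN_0$ and $\mathcal C$.

Suppose that $\cN'\neq\cN$. Then some class is non-negative on $\cN'$
and not $\pi$-nef. Adding a small ample class, perturbing, and scaling,
we get a Cartier divisor $D$ which is positive on $\cN'\setminus\{0\}$
and not $\pi$-nef. Let $H$ be a $\pi$-ample Cartier divisor, and let
$r>0$ be the least number for which $L=rH+D$ is $\pi$-nef. Then $L$ is
not $\pi$-ample, and it is positive on $\cN'\setminus\{0\}$. By Lemma
\ref{lem-supp}\,(i) and Theorem \ref{thm-rat}, $r$ is rational. By Lemma
\ref{lem-supp}\,(iii), $L$ vanishes on an element of
$\mathcal C\subset\cN'\setminus\{0\}$, a contradiction.

Thus $\cN'=\cN$. An extremal ray of $\cN$ lies in one of the summands of
$\cN'$. So every $(\omega+G)$-negative $R_j$ is spanned by an element of
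the finite set $\mathcal C_G$. Finally, each $R_j$ is
$(\omega+G)$-negative when $G$ is small enough.
\end{proof}

This proves the decomposition in Theorem \ref{thm-main}, together with
(1), (2), (3), and (5).

\begin{thm}[Contraction theorem]\label{thm-cont}
Statement {\em(4)} of Theorem \ref{thm-main} holds.
\end{thm}

\begin{proof}
Since $F\cap\cN_0=\{0\}$, compactness gives a $\pi$-ample $G$ such that
$\omega+G$ is negative on $F\setminus\{0\}$. By Theorem \ref{thm-cone},
$F$ is spanned by finitely many classes of curves. So its span
$\langle F\rangle$ is defined over $\Q$.

Let $\cN'$ be the sum of $\cN_{\omega+G\geq0}$, $\cN_\infty$, and the
finitely many $(\omega+G)$-negative $R_j$ not contained in $F$. This
cone is closed, it contains $\cN_0$, and $\cN=\cN'+F$. The face $F$
meets each summand of $\cN'$ only in $0$, so
$\cN'\cap\langle F\rangle=\{0\}$. Separating a compact slice of $\cN'$
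from $\langle F\rangle$, we get a class which vanishes on $F$ and is
positive on $\cN'\setminus\{0\}$. The second condition is open, so we
may take the class of a Cartier divisor $L$. Then $L$ is $\pi$-nef and
$\cN\cap L^\perp=F$. Lemma \ref{lem-supp}\,(ii) gives
$\varphi=\varphi_F:X\to Y$ with (i) and (ii).

For (iii), let $M$ be a Cartier divisor which is numerically trivial
over $Y$. Over an affine open subset of $Y$, apply Theorem
\ref{thm-free} to the class $0$ and the constant sequence $M_i=M$.
Condition (c) holds because the non-lc locus is affine there. So $M$ is
$\varphi$-generated. The morphism defined by $M$ is constant on each
fiber of $\varphi$, since the fibers are connected and $M$ is
numerically trivial on them. Hence, locally on $Y$, the sheaf $\cO_X(M)$
has a nowhere vanishing section. By (ii), $\varphi_*\cO_X(M)$ is then a
line bundle whose pull-back is $\cO_X(M)$.
\end{proof}

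The last statement follows from (5) by the method of \cite{sho7} and
\cite[Section 3]{birkar}.

\begin{thm}\label{thm-scale}
Statement {\em(6)} of Theorem \ref{thm-main} holds.
\end{thm}

\begin{proof}
We may assume that $\omega$ is not $\pi$-nef. Since $\cN_\infty=\{0\}$,
there is at least one $R_j$. In each $R_j$, choose a curve $C_j$ of
least degree with respect to a fixed $\pi$-ample Cartier divisor. For
every lc pair $(X,\Delta)$, we have
$$(K_X+\Delta)\cdot C_j\geq-2n.$$
Indeed, if the left side is negative, apply Theorem \ref{thm-cone} to
$(X,\Delta)$ and use the minimality of $C_j$.

By Lemma \ref{lem-approx}, $\Delta$ is a convex combination of finitely
many $\Delta_i$, with positive weights, such that the $(X,\Delta_i)$ are
lc $\Q$-pairs. The numbers $(K_X+\Delta_i)\cdot C_j$ are at least $-2n$
and have a common denominator. Hence $(K_X+\Delta)\cdot C_j$ takes only
finitely many values below any given bound.

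Apply this to $\Delta=B$ and $\Delta=B+H$. The numbers
$\alpha_j=-\omega\cdot C_j>0$ take finitely many values, and the numbers
$\beta_j=(\omega+H)\cdot C_j\geq0$ take finitely many values below any
bound. So $\alpha_j/(\alpha_j+\beta_j)$ attains a maximum $\mu\in(0,1]$,
say at $j=j_0$. The class
$$\omega+\mu H=(1-\mu)\omega+\mu(\omega+H)$$
is non-negative on $\cN_{\omega\geq0}$ and on every $R_j$, so it is
$\pi$-nef. It vanishes on $R_{j_0}$, while
$(\omega+tH)\cdot C_{j_0}<0$ for $t<\mu$. Therefore $\lambda=\mu$.
\end{proof}

The proof of Theorem \ref{thm-main} is complete.

\section{Related topics}\label{sec-rel}

Jovinelly, Lehmann, and Riedl \cite[Theorem 1.1]{jlr} improved the
constant $2d$ in Theorem \ref{thm-mm} to $d+1$, and deduced the bound
$\dim X+1$ for extremal rays of lc pairs. With their theorem in place of
Theorem \ref{thm-mm}, the proofs above give the bound $\dim X+1$ in
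Theorem \ref{thm-main}\,(5) for every pair.

Several results of \cite{fund} are of independent interest and are
bypassed here rather than reproved. These are the torsion-free theorem,
the structure of lc centers, the existence of dlt blow-ups, and the
bound on the denominator in the rationality theorem. For the cone
theorem on reducible quasi-log schemes, which lies outside Theorem
\ref{thm-main}, see \cite{ambro} and \cite[Chapter 6]{found}.

\end{document}
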